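\documentclass[10pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\e}{\varepsilon}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title{The chain rule for the divergence fails\\ on an open dense set of Sobolev vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the failure of the chain rule for the divergence is stable and generic. For $d\ge3$ and $\tilde p\le d-1$, it fails, with $L^1$ densities, for an open dense set of the bounded divergence-free fields $u\in W^{1,\tilde p}$. For each such field the continuity equation has non-unique solutions, and every integrable function agrees with a solution of $\dv(\rho u)=0$ outside an arbitrarily small set. The same holds for $\rho\in L^{p,1}$ and $u\in W^{1,\tilde p}\cap L^{p',\infty}$ if $1/p+1/\tilde p>1+1/(d-1)$. When $p>1$, each field of the open dense set produces by itself all the renormalization defects $\dv h$, $h\in L^1$. The range of exponents is optimal for this property.
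\end{abstract}

\section{Introduction}

Let $u$ be a divergence-free vector field on the torus $\T^d$. One says that the \emph{chain rule} holds for $u$, in a given class of densities, if $\dv(\rho u)=0$ implies $\dv(\beta(\rho)u)=0$. More generally one considers the system
\begin{equation}\label{eq:system}
\dv(\rho u)=0,\qquad \dv(\beta(\rho)u)=T,
\end{equation}
and calls $T$ the \emph{renormalization defect}. This paper is about two questions.

\smallskip
\textbf{Q1}: \emph{Does the chain rule fail only for specially designed Sobolev fields, or for a large set of them?}

\smallskip
\textbf{Q2}: \emph{Which densities and which defects can occur for one given field?}
\smallskip

The chain rule holds for $u\in W^{1,p'}$ and $\rho\in L^p$ by DiPerna and Lions \cite{DL}. For $BV$ fields and bounded densities see \cite{Am,ADM,BB}, and for the relation with renormalization see \cite{DG}. Crippa, Gusev, Spirito and Wiedemann \cite{CGSW} solved \eqref{eq:system} with prescribed $T$ and bounded $\rho,u$. Buck and Modena \cite{BM} did so in the Sobolev class. They assume $d\geq 3$, $p>1$, $1/p+1/\tilde p>1+1/(d-1)$, and that $\beta$ is smooth, Lipschitz and comparable to $|\tau|$ at infinity. Given $T=\dv h$ with $h\in L^1$, they construct $\rho\in L^p$ and $u\in W^{1,\tilde p}\cap L^{p'}$ satisfying \eqref{eq:system}.

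Their theorem belongs to a series of counterexamples to uniqueness for the continuity equation, which started with \cite{MSz} and includes \cite{MSa,BCDL,PiS,BCK}. The optimal range of uniqueness for sign-changing solutions is the subject of the recent papers \cite{CS,Hu}.

In these counterexamples the field is built together with the density, and it is tuned to it. The same is true of the category theorems of \cite{SS}, which take place in a space of solutions. The fields also belong to spaces in which smooth fields are dense, so an arbitrarily small perturbation removes the pathology. In spaces of this kind the known results on typical fields assert uniqueness \cite{Or,Li}.

We show that the picture is reversed in $W^{1,\tilde p}\cap L^\infty$ and in its analogues for $p>1$. Let $d\ge3$ and $p,\tilde p\in[1,\infty)$. We use the Lorentz norms
\[
\|\rho\|_{p,1}=\int_0^\infty|\{|\rho|>t\}|^{1/p}\,dt,\qquad
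\|u\|_{p',\infty}=\sup_{|E|>0}|E|^{-1/p}\int_E|u|\,dx .
\]
For $p=1$ they are the norms of $L^1$ and $L^\infty$. In general $L^{p,1}\subset L^p$, $\|u\|_{p',\infty}\le\|u\|_{p'}$, and
\begin{equation}\label{eq:holder}
\|\rho u\|_1\le\|\rho\|_{p,1}\|u\|_{p',\infty}.
\end{equation}
Our Banach spaces of fields and of defects are
\[
\X=\{u\in W^{1,\tilde p}\cap L^{p',\infty}(\T^d;\R^d):\dv u=0\},\qquad
\cT=\{\dv h: h\in L^1(\T^d;\R^d)\},
\]
with $\|T\|=\inf\{\|h\|_1:\dv h=T\}$. The relevant condition on the exponents is
\begin{equation}\label{eq:range}
\frac1p+\frac1{\tilde p}>1+\frac1{d-1}\qquad\text{or}\qquad (p,\tilde p)=(1,d-1).
\end{equation}

\begin{thm}\label{thm:generic}
Assume \eqref{eq:range}. There is an open dense set $\mathcal G\subset\X$ such that every $u\in\mathcal G$ has the following properties.
\begin{enumerate}
\item[(i)] For every $f\in L^{p,1}$ and $\e>0$ there is $\rho\in L^{p,1}$ with $\dv(\rho u)=0$ and $|\{\rho\ne f\}|\le\e$.
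\item[(ii)] For every bounded, continuous, non-constant $\beta$ there is $\rho\in L^{p,1}$ with $\dv(\rho u)=0$ and $\dv(\beta(\rho)u)\neq0$.
\item[(iii)] The equation $\partial_t\rho+\dv(\rho u)=0$ has a nonzero weak solution in $L^\infty(0,1;L^{p,1})$ with zero initial datum.
\end{enumerate}
If $p>1$, one can take $\rho\ge f$ in (i), and moreover:
\begin{enumerate}
\item[(iv)] Fix a Borel representative of $u$. For a.e.\ $x$, every ball $B$ and every $\tau>0$, some integral curve of $u$ starting at $x$ reaches $B$ before time $\tau$.
\end{enumerate}
\end{thm}

To answer Q2 for defects, we say that a Lipschitz function $\beta$ \emph{has slopes} if the limits
\[
a_\pm=\lim_{\xi\to\pm\infty}\beta(\xi)/|\xi|
\]
exist. Every convex Lipschitz function has slopes, and $a_++a_->0$ unless it is affine. We call $u\in\X$ \emph{universal} if, for every $\beta$ with slopes such that $a_++a_-\ne0$, every $T\in\cT$, every $f\in L^{p,1}$ and every $\e>0$, system \eqref{eq:system} has a solution $\rho\in L^{p,1}$ with $|\{\rho\ne f\}|\le\e$.

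\begin{thm}\label{thm:universal}\mbox{}
\begin{enumerate}
\item[(a)] Assume \eqref{eq:range}. If $p>1$, the universal fields contain an open dense subset of $\X$. If $p=1$, they contain a nonempty open set.
\item[(b)] If \eqref{eq:range} fails, no field is universal. More precisely, for every $u\in\X$ there is $T\in\cT$ such that \eqref{eq:system} has no solution $\rho\in L^{p,1}$, whatever the Lipschitz function $\beta$.
\item[(c)] If $\beta$ has slopes and $a_++a_-=0$, the defects of all pairs $(\rho,u)\in L^{p,1}\times\X$ form a meagre subset of $\cT$.
\end{enumerate}
\end{thm}

\begin{rem}\label{rem:comments}
We comment on the statements.
\begin{enumerate}
\item For $p>1$, the set $\mathcal G$ is invariant under the addition of any field of $\X\cap L^{p'}$, however large. In particular no smooth perturbation restores the chain rule.

\item The spaces are forced by the conclusions. The failure cannot be an open property where smooth fields are dense. Also, no field in $L^{p'}$ (for $p>1$) and no continuous field (for $p=1$) is universal, by Proposition \ref{prop:optimal}.

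\item For $p>1$ condition \eqref{eq:range} is the one of \cite{BM}, and by (b) it is the exact threshold for universality. The case $p=1$ was left open there, and (a) settles it for $\beta$ with slopes. In \cite{BM} it is also conjectured that defects can be prescribed when $1/p+1/\tilde p>1+1/d$. Part (b) shows that a single field cannot do this beyond \eqref{eq:range}. We do not decide the conjecture itself, in which $u$ may depend on $T$.

\item Among functions with slopes, (a) and (c) identify exactly those for which all defects occur. This addresses the question in \cite{BM} about the lower bound on $\beta$. We do not treat functions for which $\beta(\xi)/|\xi|$ oscillates at infinity, which \cite{BM} allows.

\item For $p=1$ the universal fields are not dense. Suppose $u_d>0$ and $\dv(|\rho|u)=\dv(h(x_d)e_d)$. Integrating in the first $d-1$ variables shows that $h$ is bounded from below.
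\end{enumerate}
\end{rem}

For time-dependent fields one gains a dimension.

\begin{thm}\label{thm:time}
Let $d\ge2$ and $1\le\tilde p\le d$. Let $\mathcal Y$ be the Banach space of time-periodic divergence-free fields $v\in L^\infty(\T^{1+d})\cap L^\infty(\T;W^{1,\tilde p}(\T^d))$. For all $v$ in an open dense subset of $\mathcal Y$, every $f\in L^1(\T^{1+d})$ agrees, outside a set of arbitrarily small measure, with a weak solution $\rho\in L^1(\T^{1+d})$ of $\partial_t\rho+\dv(\rho v)=0$. Some of these solutions are not renormalized.
\end{thm}

The main idea is to separate the construction of the field from that of the density. We build $u$ once, so that the \emph{linear} map $\sigma\mapsto\dv(\sigma u)$ is onto $\cT$, with bounded solutions supported on arbitrarily small sets. Surjectivity survives perturbations, which gives openness. All later iterations, including the nonlinear one, change only the density.

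To obtain surjectivity we insert, in every dyadic cube and every coordinate direction, infinitely many families of thin tubes. Each family must have a fixed size $\delta$ in $L^{p',\infty}$, so their sizes are not summable. For $p>1$ we keep the total of order $\delta$ by giving the families lacunary heights. For $p=1$ each new family \emph{overwrites} the earlier ones, through a logarithmic cutoff.

The tubes are variants of the Mikado flows of \cite{DSz}, concentrated as in \cite{BV,MSz,BM}. The selection of good hyperplanes in Section \ref{sec:optimal} is related to the selection of good spheres in \cite{BS}. Property (i) is in the spirit of Alberti's Lusin-type theorem \cite{Al}.

\medskip
We fix some notation.
\begin{itemize}
\item Dyadic cubes have side at most $1/2$ and are viewed as subsets of $\R^d$.
\item $e_1,\dots,e_d$ is the standard basis and $\one_E$ is the indicator function of $E$.
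\item The divergence of a matrix field is taken row by row.
\end{itemize}

\section{Statement of the Main Proposition}

\begin{defn}
A field $u\in L^{p',\infty}$ is \emph{flexible} with constant $C$ if for every $T\in\cT$ and $\e>0$ there is $\sigma\in L^{p,1}$ such that
\[
\dv(\sigma u)=T,\qquad\|\sigma\|_{p,1}\le C\|T\|,\qquad|\{\sigma\ne0\}|\le\e .
\]
It is \emph{positively flexible} if $\sigma$ can always be taken nonnegative.
\end{defn}

\begin{prop}[Main Proposition]\label{prop:main}\mbox{}
\begin{enumerate}
\item[(a)] The flexible fields form an open subset of $L^{p',\infty}$, and so do the positively flexible ones. If $p>1$, both sets are invariant under the addition of fields in $L^{p'}$.
\item[(b)] Assume \eqref{eq:range}. Every neighbourhood in $\X$ of any $u_0\in\X$ contains a flexible field. If $p>1$ or $u_0=0$, it contains a positively flexible field.
\end{enumerate}
\end{prop}

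\begin{proof}[Proof of Theorem \ref{thm:generic}, assuming Proposition \ref{prop:main}]
Let $\mathcal G$ consist of the flexible fields of $\X$ if $p=1$, and of the positively flexible ones if $p>1$. This set is open and dense. Let $u\in\mathcal G$.

(i) Apply the definition to $T=-\dv(fu)$ and set $\rho=f+\sigma$.

(ii) Since $u\ne0$, there is a measurable set $A$ with $\dv(\one_Au)\ne0$. Otherwise we would have $\int_Au\cdot\nabla\phi=0$ for all $A$ and all smooth $\phi$. Choose $\xi_0,\xi_1$ with $\beta(\xi_0)\ne\beta(\xi_1)$, and let $f=\xi_1$ on $A$ and $f=\xi_0$ elsewhere. Then $\dv(\beta(f)u)\neq0$. The solutions given by (i) satisfy $\beta(\rho)u\to\beta(f)u$ in $L^1$ as $\e\to0$. Hence their defect is nonzero for small $\e$.

(iii) By \cite{DL}, a divergence-free $W^{1,1}$ field has a measure-preserving flow $X_t$ such that $g\circ X_{-t}$ solves the continuity equation for every bounded $g$. By truncation and \eqref{eq:holder}, the same is true for $g\in L^{p,1}$. Let $\rho$ be given by (ii) for $\beta=\arctan$. Then $\rho\circ X_{-t}-\rho$ is a solution with zero initial datum. If it vanished, $\beta(\rho)=\beta(\rho)\circ X_{-t}$ would be a stationary solution, contrary to (ii).

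(iv) We use Smirnov's decomposition \cite{Sm,PS} in the following form. Let $F\in L^1(\T^d;\R^d)$ and $\dv F=\mu\in L^1$. Then there is a measure $\pi$ on curves of finite length, parametrized by arc length, such that:
\begin{itemize}
\item the initial and final points have laws $\mu_+dx$ and $\mu_-dx$;
\item $\gamma'=(F/|F|)(\gamma)$ a.e.\ along $\pi$-a.e.\ curve;
\item $\iint_\gamma\varphi\,ds\,d\pi\le\int\varphi|F|\,dx$ for every Borel $\varphi\ge0$.
\end{itemize}
Take $\mu=1-\one_B/|B|\in\cT$ and $F=\sigma u$, where $\sigma\ge0$ is given by the definition with $T=\mu$. The initial points have law $\one_{B^c}dx$ and the final points lie in $B$. After reparametrization the curves are integral curves of $u$, with travel time $\int_\gamma|u|^{-1}ds$. The $\pi$-integral of this time is at most $\|\sigma\|_1\le C\|\mu\|\e^{1/p'}$. Thus the points from which $B$ cannot be reached before time $\tau$ have outer measure at most $C\|\mu\|\e^{1/p'}/\tau$. Let $\e\to0$, and take a countable family of balls and times.
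\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:universal}(a), assuming Proposition \ref{prop:main}]
It suffices to show that a positively flexible $u\in\X$ is universal.

Fix $\beta$, with Lipschitz constant $L$. For every $\eta>0$ there is $K_\eta$ such that $|\beta(\pm\xi)-\beta(0)-a_\pm\xi|\le\eta\xi+K_\eta$ for $\xi\ge0$. If $\rho\in L^{p,1}$, $\sigma\ge0$ and $E=\{\sigma\ne0\}$, it follows that
\[
|\beta(\rho\pm\sigma)-\beta(\rho)-a_\pm\sigma|\le(2L|\rho|+K_\eta)\one_E+\eta\sigma .
\]
By dominated convergence, $\|\rho\one_E\|_{p,1}\to0$ as $|E|\to0$. Hence, for fixed $\rho$ and for $\sigma\geq0$ in a bounded subset of $L^{p,1}$,
\begin{equation}\label{eq:linearize}
\|\beta(\rho\pm\sigma)-\beta(\rho)-a_\pm\sigma\|_{p,1}\to0\quad\text{uniformly as }|\{\sigma\ne0\}|\to0 .
\end{equation}

Set $\rho_0=f$. Given $\rho_n$, consider the errors $A_n=-\dv(\rho_nu)$ and $B_n=T-\dv(\beta(\rho_n)u)$. Since $a_++a_-\ne0$, there are unique $S_\pm\in\cT$ with
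\[
S_+-S_-=A_n,\qquad a_+S_++a_-S_-=B_n .
\]
Choose first $\sigma_+\ge0$ and then $\sigma_-\ge0$, with $\dv(\sigma_\pm u)=S_\pm$, $\|\sigma_\pm\|_{p,1}\le C\|S_\pm\|$ and $|\{\sigma_\pm\ne0\}|\le2^{-n-2}\e$. Put $\rho_{n+1}=\rho_n+\sigma_+-\sigma_-$. Then $A_{n+1}=0$ and
\[
B_{n+1}=-\dv\big([\beta(\rho_{n+1})-\beta(\rho_n)-a_+\sigma_+-a_-\sigma_-]\,u\big).
\]
Apply \eqref{eq:linearize} to $\rho_n$ and then to $\rho_n+\sigma_+$. By \eqref{eq:holder}, we can take the two sets $\{\sigma_\pm\neq0\}$ so small that $\|B_{n+1}\|\le2^{-n}$.

The increments satisfy $\|\rho_{n+1}-\rho_n\|_{p,1}\le C'(\|A_n\|+\|B_n\|)$, so $\rho_n\to\rho$ and $\beta(\rho_n)\to\beta(\rho)$ in $L^{p,1}$. The limit solves \eqref{eq:system}, and $|\{\rho\ne f\}|\le\e$.
\end{proof}

\section{Preliminary tools}

Throughout this section $u\in L^{p',\infty}$. In each lemma the conclusion can be strengthened to positive flexibility if the densities in the hypothesis are nonnegative.

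\begin{lemma}\label{lem:iteration}
Suppose that for every $T\in\cT$ and $\e>0$ there is $\sigma$ with
\[
\|\sigma\|_{p,1}\le C\|T\|,\qquad|\{\sigma\ne0\}|\le\e,\qquad\|T-\dv(\sigma u)\|\le\tfrac12\|T\| .
\]
Then $u$ is flexible with constant $2C$.
\end{lemma}

\begin{proof}
Let $T_0=T$. Apply the hypothesis to $T_n$ and $2^{-n-1}\e$ to get $\sigma_n$, and set $T_{n+1}=T_n-\dv(\sigma_nu)$. Then $\|T_n\|\le2^{-n}\|T\|$, and $\sigma=\sum_n\sigma_n$ has the required properties.
\end{proof}

\begin{lemma}\label{lem:open}
Let $u$ be flexible with constant $C$. Assume that $\|w\|_{p',\infty}\le1/(2C)$, or that $p>1$ and $w\in L^{p'}$. Then $u+w$ is flexible.
\end{lemma}

\begin{proof}
Let $\sigma$ be given by the flexibility of $u$, and let $E=\{\sigma\ne0\}$. Then
\[
\|T-\dv(\sigma(u+w))\|\le\|\sigma w\|_1\le C\|T\|\,\|w\one_E\|_{p',\infty}.
\]
In both cases the right-hand side is at most $\frac12\|T\|$ when $|E|$ is small enough. Apply Lemma \ref{lem:iteration}.
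\end{proof}

\begin{lemma}\label{lem:cubes}
Suppose that there is $A$ with the following property. For every dyadic cube $Q$, every $e\in\{\pm e_1,\dots,\pm e_d\}$ and every $\e>0$ there is $\sigma$ with
\[
\|\sigma\|_{p,1}\le A|Q|,\qquad|\{\sigma\ne0\}|\le\e,\qquad\|\dv(\sigma u-\one_Qe)\|\le\e .
\]
Then $u$ is flexible.
\end{lemma}

\begin{proof}
Let $T=\dv h\neq0$ with $\|h\|_1\le2\|T\|$. Average $h$ on a fine dyadic grid and expand it in coordinates. This gives a finite sum $\tilde h=\sum_jc_j\one_{Q_j}e^j$, with $c_j>0$ and $e^j\in\{\pm e_i\}$, such that
\[
\|h-\tilde h\|_1\le\tfrac14\|T\|,\qquad\sum_jc_j|Q_j|\le2\sqrt d\,\|T\| .
\]
Choose $\sigma_j$ for $(Q_j,e^j)$ with a sufficiently small tolerance. Then $\sum_jc_j\sigma_j$ satisfies the hypothesis of Lemma \ref{lem:iteration} with $C=2\sqrt dA$.
\end{proof}

\section{The Building Blocks}\label{sec:blocks}

Fix a dyadic cube $Q$, a unit vector $\nu$ and a tolerance $\eta>0$. Choose $g,\chi\in C_c^\infty(\operatorname{int}Q;[0,1])$ such that $\chi=1$ near $\supp g$ and $\|g-\one_Q\|_1\le\eta|Q|/2$.

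Let $P$ be the orthogonal projection onto $\nu^\perp$. Let $\Lambda\subset\nu^\perp$ be a cubic lattice whose spacing $s$ is at most the side of $Q$. The axes of the tubes are the lines parallel to $\nu$ through the points of $y+\Lambda$, where $y\in\nu^\perp$ is a parameter. The distance from the axes is
\[
\ell(x)=\dist(Px,y+\Lambda).
\]
Covering $P(Q)$ by period cells, we see that every $\Lambda$-periodic function $\varphi\ge0$ with mean value $\langle\varphi\rangle$ satisfies
\begin{equation}\label{eq:cells}
\int_Q\varphi(Px)\,dx\le C_d\langle\varphi\rangle|Q| .
\end{equation}
For $0<r<s/4$, let $V=\omega_{d-1}(r/s)^{d-1}$, where $\omega_{d-1}$ is the volume of the unit ball of $\R^{d-1}$. The basic density is
\[
\Theta=V^{-1}g\,\one_{\{\ell<r\}}.
\]
By \eqref{eq:cells},
\begin{equation}\label{eq:theta}
0\le\Theta\le V^{-1},\qquad|\{\Theta\ne0\}|\le C_dV|Q|,\qquad\|\Theta\|_1\le C_d|Q| .
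\end{equation}

\begin{lemma}\label{lem:density}
The spacing $s$ can be fixed so that, for all $r$ and $y$,
\begin{equation}\label{eq:flux}
\|\dv((\Theta-\one_Q)\nu)\|\le\eta|Q| .
\end{equation}
Moreover, for every $r$ and every nonnegative $F\in L^1(Q)$ there is $y$ such that $\int\Theta F\le\int_QF$.
\end{lemma}

\begin{proof}
Write $\Theta(x)=g(x)m(Px)$, where $m\ge0$ is $\Lambda$-periodic and $\langle m\rangle=1$. The gradient of the periodic Green function is integrable. Convolution with it gives a periodic field $H$ on $\nu^\perp$ with $\dv H=m-1$ and $\langle|H|\rangle\le C_ds$.

Extend $m$ and $H$ constantly in the direction $\nu$. Then
\[
\dv((\Theta-g)\nu)=(m-1)\partial_\nu g=\dv\big((\partial_\nu g)H-(H\cdot\nabla g)\nu\big).
\]
By \eqref{eq:cells}, the norm of this distribution is at most $C_d\,s\|\nabla g\|_\infty|Q|$. This is at most $\eta|Q|/2$ for small $s$, which proves \eqref{eq:flux}.

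For the last assertion, note that the average of $\int\Theta F$ over $y$ in a period cell is $\int gF$.
\end{proof}

From now on $s$ is fixed in this way, and $r$ will tend to zero. The next lemma produces a divergence-free field with a prescribed value in the tubes. This value need not be parallel to their axes.

\begin{lemma}\label{lem:field}
Let $a\in\R^d$ and $r<R<s/2$. Let $\zeta:[0,\infty)\to[0,1]$ be smooth, equal to $1$ on $[0,r]$ and to $0$ on $[R,\infty)$. There is a smooth divergence-free field $W$, supported in $\supp\chi\cap\{\ell\le R\}$, such that $W=a$ on $\{\Theta\ne0\}$ and
\begin{align}
|W-\chi\zeta(\ell)a|&\le2|a|\big(\ell|\zeta'(\ell)|+R\|\nabla\chi\|_\infty\big),\label{eq:W0}\\
|\nabla W|&\le C_\chi|a|\big(1+|\zeta'(\ell)|+\ell|\zeta''(\ell)|\big).\label{eq:W1}
\end{align}
\end{lemma}

\begin{proof}
On $\{\ell<s/2\}$, let $n(x)$ be $Px$ minus the nearest point of $y+\Lambda$. Then $|n|=\ell$ and $\nabla n=P$. Set
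\[
\tilde a=\frac{a-Pa}{d-1}+\frac{Pa}{d-2},\qquad\Omega=\tilde a\otimes n-n\otimes\tilde a .
\]
The matrix $\Omega$ is skew, $|\Omega\xi|\le2|a|\ell|\xi|$ for all $\xi\in\R^d$, and $\dv\Omega=(d-1)\tilde a-P\tilde a=a$. With $\theta=\chi\zeta(\ell)$, define
\[
W=\dv(\theta\Omega)=\theta a+\Omega\nabla\theta .
\]
This field is divergence-free because $\theta\Omega$ is skew. It equals $a$ on $\{\Theta\ne0\}$, since $\theta=1$ near that set. The formula gives \eqref{eq:W0} directly. One more differentiation gives \eqref{eq:W1}, because $|\nabla\Omega|\le C|a|$ and $|\nabla^2\ell|\le C/\ell$.
\end{proof}

\section{The perturbations}

In this section we insert one family of tubes into a given field. The letter $M$ denotes a constant depending only on $d$.

\subsection{The case $p>1$}

\begin{lemma}\label{lem:stepp}
Assume $p>1$ and \eqref{eq:range}. Let $v\in L^1(\T^d;\R^d)$, let $Q$ be a dyadic cube, let $e$ be a unit vector, and let $\delta,\eta,U_0>0$. There are $U\ge U_0$, a smooth divergence-free field $w$ and a bounded function $\sigma\ge0$ such that
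\begin{gather*}
\|w\|_{W^{1,\tilde p}}\le\eta,\qquad|w|\le MU,\qquad|\supp w|\le M(\delta/U)^{p'},\\
\|\sigma\|_{p,1}\le M|Q|/\delta,\qquad|\{\sigma\ne0\}|\le\eta,\qquad\|\dv(\sigma(v+w)-\one_Qe)\|\le2\eta .
\end{gather*}
\end{lemma}

\begin{proof}
Use the building blocks with $\nu=e$, $R=2r$ and $\zeta(t)=\zeta_0(t/r)$, where $\zeta_0$ is a fixed cutoff. Choose $y$ by Lemma \ref{lem:density} with $F=|v|$. Set
\[
U=\delta(V|Q|)^{-1/p'},\qquad a=Ue,\qquad w=W,\qquad\sigma=\Theta/U .
\]
As $r\to0$ we have $U\to\infty$ and $|\{\sigma\ne0\}|\to0$.

For small $r$, \eqref{eq:W0} gives $|w|\le MU$. By \eqref{eq:cells}, $|\supp w|\le MV|Q|=M(\delta/U)^{p'}$. By \eqref{eq:theta},
\[
\|\sigma\|_{p,1}\le(VU)^{-1}(C_dV|Q|)^{1/p}\le M|Q|/\delta .
\]
By \eqref{eq:W1}, with constants independent of $r$ and $y$,
\[
\|w\|_{W^{1,\tilde p}}\le CUr^{-1}V^{1/\tilde p}=C'r^{\gamma},\qquad\gamma=(d-1)\Big(\frac1{\tilde p}-\frac1{p'}\Big)-1 .
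\]
Condition \eqref{eq:range} says precisely that $\gamma>0$.

Finally $\sigma(v+w)=\Theta e+\Theta v/U$. By Lemma \ref{lem:density},
\[
\|\dv(\sigma(v+w)-\one_Qe)\|\le\eta|Q|+\|v\|_1/U .
\]
All the claims therefore hold for small $r$.
\end{proof}

\subsection{The case $p=1$}

Here the perturbation is small in $L^\infty$, so the tubes have to follow the local direction of the given field. In the next lemma $z$ stands for the sum of the earlier perturbations. Inside the new tubes it is replaced, approximately, by the constant $c$.

\begin{lemma}\label{lem:step1}
Assume $\tilde p\le d-1$. Let $u_0\in L^\infty(\T^d;\R^d)$, let $z$ be a smooth field, $c\in\R^d$, $Q$ a dyadic cube and $\eta>0$. There are a smooth divergence-free field $w$ and a bounded function $\sigma\ge0$ such that
\begin{gather*}
\|w\|_{W^{1,\tilde p}}\le\eta,\qquad\|z+w\|_\infty\le\max(\|z\|_\infty,|c|)+\eta,\\
\|\sigma\|_1\le M|Q|,\qquad|\{\sigma\ne0\}|\le\eta,\qquad\big\|\dv\big(\sigma(u_0+z+w)-\one_Q(u_0+c)\big)\big\|\le\eta .
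\end{gather*}
\end{lemma}

\begin{proof}
Let $\eta'\in(0,\eta/2)$, to be fixed at the end. Split $Q$ into finitely many dyadic cubes $Q_k$, and denote by $\bar u_k$ and $\bar z_k$ the averages of $u_0$ and $z$ on $Q_k$. We take the cubes so small that
\[
\sum_k\int_{Q_k}|u_0-\bar u_k|\le\eta',\qquad|z-\bar z_k|\le\eta'\quad\text{on }Q_k .
\]
Put $b_k=\bar u_k+c$ and $a_k=c-\bar z_k$, and choose a unit vector $\nu_k$ with $b_k=|b_k|\nu_k$.

Let $\Theta_k,W_k$ be the building blocks on $Q_k$ with direction $\nu_k$, tolerance $\eta'$ and value $a_k$. Choose the translation by Lemma \ref{lem:density} with $F=|u_0-\bar u_k|$. As cutoff we take
\[
R=\sqrt r,\qquad\zeta(t)=\zeta_1\Big(\frac{\log t}{\log r}\Big),
\]
where $\zeta_1:\R\to[0,1]$ is smooth, $\zeta_1=0$ on $(-\infty,1/2]$ and $\zeta_1=1$ on $[1,\infty)$. Thus $t|\zeta'|+t^2|\zeta''|\le C/|\log r|$. Set $w=\sum_kW_k$ and $\sigma=\sum_k\Theta_k$. The two bounds on $\sigma$ follow from \eqref{eq:theta} for small $r$.

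\emph{Sobolev norm.} By \eqref{eq:W1} and \eqref{eq:cells}, with constants independent of $r$,
\begin{equation}\label{eq:log}
\int|\nabla W_k|^{d-1}\le CR^{d-1}+C\int_r^R\frac{t^{d-2}\,dt}{(t|\log r|)^{d-1}}\le C\big(R^{d-1}+|\log r|^{2-d}\big).
\end{equation}
This tends to zero as $r\to0$, since $d\ge3$. Also $W_k$ stays bounded while the measure of its support tends to zero. Hence $w\to0$ in $W^{1,d-1}$.

\emph{Uniform norm.} On $Q_k$ write $\theta=\chi\zeta(\ell)\in[0,1]$. Then
\[
z+w=(1-\theta)z+\theta c+\theta(z-\bar z_k)+(W_k-\theta a_k).
\]
The sum of the first two terms is bounded by $\max(\|z\|_\infty,|c|)$, and the third term by $\eta'$. The last term tends to zero uniformly, by \eqref{eq:W0}.

\emph{Flux.} On $\{\Theta_k\ne0\}$ we have $u_0+z+w=b_k+(u_0-\bar u_k)+(z-\bar z_k)$. Therefore
\[
\sigma(u_0+z+w)-\one_Q(u_0+c)=\sum_k\Big[(\Theta_k-\one_{Q_k})b_k+(\Theta_k-\one_{Q_k})(u_0-\bar u_k)+\Theta_k(z-\bar z_k)\Big].
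\]
By Lemma \ref{lem:density} and \eqref{eq:theta}, the divergence of this field has norm at most $\eta'(\|u_0\|_\infty+|c|+2+C_d)$. We fix $\eta'$ so that this is at most $\eta$, and then take $r$ small.
\end{proof}

\section{Proof of the Proposition}\label{sec:proof}

Part (a) of Proposition \ref{prop:main} is Lemma \ref{lem:open}. For part (b), fix $u_0\in\X$ and $\delta\in(0,1)$. Let $(Q_n,e^n)_{n\ge1}$ be a sequence in which every pair of a dyadic cube and a vector $\pm e_i$ occurs infinitely often.

We define $w_n$, $\sigma_n$ and $u_n=u_0+w_1+\dots+w_n$ by induction, with tolerance
\[
\eta_n=\frac{2^{-n}\delta}{\max(1,\|\sigma_1\|_\infty,\dots,\|\sigma_{n-1}\|_\infty)} .
\]
\begin{itemize}
\item If $p>1$, apply Lemma \ref{lem:stepp} to $v=u_{n-1}$, $Q_n$ and $e^n$, requiring $U_n\ge2U_{n-1}$ (with $U_0=1$).
\item If $p=1$, apply Lemma \ref{lem:step1} to $u_0$, $z=u_{n-1}-u_0$, $c=\delta e^n$ and $Q_n$.
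\end{itemize}
In both cases $u_n$ converges in $W^{1,\tilde p}$ to a divergence-free field $u$, and $\|u-u_0\|_{W^{1,\tilde p}}\le\delta$. The later perturbations hardly affect the flux of $\sigma_n$, because
\begin{equation}\label{eq:tail}
\|\sigma_n(u-u_n)\|_1\le\|\sigma_n\|_\infty\sum_{m>n}\eta_m\le2^{-n}.
\end{equation}

\emph{The case $p>1$.} Let $|E|>0$ and $U_*=\delta|E|^{-1/p'}$. Since the heights $U_n$ are lacunary and $p'>1$,
\[
\int_E|u-u_0|\le M|E|\sum_{U_n\le U_*}U_n+M^2\delta^{p'}\sum_{U_n>U_*}U_n^{1-p'}\le C_{d,p}\,\delta|E|^{1/p}.
\]
Thus $\|u-u_0\|_{p',\infty}\le C_{d,p}\delta$. By Lemma \ref{lem:stepp} and \eqref{eq:tail},
\[
\|\dv(\sigma_nu-\one_{Q_n}e^n)\|\le3\cdot2^{-n},\qquad|\{\sigma_n\ne0\}|\le2^{-n}.
\]
Each pair occurs for arbitrarily large $n$. Hence Lemma \ref{lem:cubes} applies with $A=M/\delta$ and nonnegative densities, and $u$ is positively flexible.

\emph{The case $p=1$.} By induction $\|u_n-u_0\|_\infty\le\delta+\eta_1+\dots+\eta_n$, so $\|u-u_0\|_\infty\le2\delta$. By Lemma \ref{lem:step1} and \eqref{eq:tail},
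\begin{equation}\label{eq:tasks}
\big\|\dv\big(\sigma_nu-\one_{Q_n}(u_0+\delta e^n)\big)\big\|\le2^{1-n},\qquad|\{\sigma_n\ne0\}|\le2^{-n}.
\end{equation}
Given $(Q,e)$, take large indices $n$ and $m$ corresponding to $(Q,e)$ and $(Q,-e)$. Then $\sigma=(\sigma_n-\sigma_m)/(2\delta)$ satisfies the hypothesis of Lemma \ref{lem:cubes} with $A=M/\delta$. If $u_0=0$, we can use $\sigma=\sigma_n/\delta\ge0$ instead.

Since $\delta$ is arbitrary, the proof is complete. \qed

\section{Optimality}\label{sec:optimal}

If $\phi$ is Lipschitz, the formula $\langle\dv h,\phi\rangle=-\int h\cdot\nabla\phi$ defines a linear functional on $\cT$, as one sees by mollifying $\phi$. Its norm is $\|\nabla\phi\|_\infty$.

Given a bounded set $G\subset\R$ of positive measure, split it at a point into a left part $G_-$ and a right part $G_+$ of equal measure. Let $\psi_G$ be the compactly supported function with $\psi_G'=\one_{G_-}-\one_{G_+}$. Note that $0\le\psi_G\le|G|$.

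\begin{prop}\label{prop:optimal}
Let $u\in\X$. Assume that \eqref{eq:range} fails, or that $p>1$ and $u\in L^{p'}$, or that $p=1$ and $u$ is continuous. Then the map $\sigma\mapsto\dv(\sigma u)$ from $L^{p,1}$ to $\cT$ is not onto.
\end{prop}

\begin{proof}
Suppose that it is onto. The open mapping theorem and \eqref{eq:holder} give a constant $C$ such that
\begin{equation}\label{eq:dual}
\|\nabla\phi\|_\infty\le C\|u\cdot\nabla\phi\|_{p',\infty}\qquad\text{for every Lipschitz }\phi .
\end{equation}

Let $p>1$. Then $N(x_1)=\|u(x_1,\cdot)\|_{L^{p'}(\T^{d-1})}$ is finite a.e. This is clear if $u\in L^{p'}$. If \eqref{eq:range} fails, it follows from Fubini's theorem and the embedding $W^{1,\tilde p}(\T^{d-1})\subset L^{p'}(\T^{d-1})$.

Fix $K$ such that $\{N\le K\}$ has positive measure, and take $G\subset\{N\le K\}\cap(0,1)$. For $\phi=\psi_G(x_1)$, inequality \eqref{eq:dual} gives $1\le CK|G|^{1/p'}$. This is false when $|G|$ is small.

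Let $p=1$ and $\tilde p>d-1$. Choose an $L^{\tilde p}$-Lebesgue point $x_0$ of $u$ and $\nabla u$. Take orthonormal coordinates $y=(y_1,y')$ in which the first component of $u(x_0)$ vanishes. As $r\to0$, the functions
\[
v_r(y)=u(x_0+ry)-u(x_0)
\]
tend to zero in $W^{1,\tilde p}((-1,1)^d)$. Let $\eta>0$. By Fubini's theorem and Morrey's inequality, for small $r$ there is $G\subset(-\frac12,\frac12)$ with $0<|G|\le\eta$ such that $\|v_r(y_1,\cdot)\|_\infty\le\eta$ for $y_1\in G$. If $u$ is continuous, such a set exists for any $\tilde p$.

Fix $\chi\in C_c^\infty((-1,1)^{d-1};[0,1])$ with maximum $1$, and set $\phi(x_0+ry)=r\psi_G(y_1)\chi(y')$. Then
\[
\|\nabla\phi\|_\infty\ge1,\qquad|u\cdot\nabla\phi|\le\eta\,(1+\|u\|_\infty\|\nabla\chi\|_\infty).
\]
For small $\eta$ this contradicts \eqref{eq:dual}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:universal}(b) and (c)]
If $\beta$ is Lipschitz and $\rho\in L^{p,1}$, then $\beta(\rho)\in L^{p,1}$. So (b) follows from Proposition \ref{prop:optimal}.

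For (c), let $\beta_0(\xi)=\beta(\xi)-a_+\xi$. Since $a_-=-a_+$, for every $\eta>0$ we have $|\beta_0(\xi)|\le\eta|\xi|+K_\eta$. If $\dv(\rho u)=0$, the defect equals $\dv(\beta_0(\rho)u)$.

Let $S_n$ be the set of defects of pairs with $\|\rho\|_{p,1}\le n$ and $\|u\|_{p',\infty}\le n$. Let $\phi_k=\psi_{(0,1/k)}(x_1)$. For $T\in S_n$,
\[
|\langle T,\phi_k\rangle|\le\eta n^2+K_\eta\,n\,k^{-1/p}.
\]
Thus the functionals $\phi_k$, which have norm one, tend to zero uniformly on the closure of $S_n$. This closure therefore contains no ball, and $\bigcup_nS_n$ is meagre.
\end{proof}

\section{The Time-Dependent Case}

We prove Theorem \ref{thm:time}. We work on $\T^{1+d}$ with $p=1$, and associate with $v\in\mathcal Y$ the space-time field $u=(1,v)$. Call a vector \emph{horizontal} if its time component is zero.

By Lemma \ref{lem:open}, the set of $v$ for which $u$ is flexible is open in $\mathcal Y$. For such $v$, the proofs of Theorem \ref{thm:generic}(i) and (ii) give both assertions. It remains to prove that this set is dense. Fix $v_0\in\mathcal Y$ and let $u_0=(1,v_0)$.

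We claim that Lemma \ref{lem:step1} holds for horizontal $z$ and $c$, with a horizontal $w$ that is small in $L^\infty(\T;W^{1,d}(\T^d))$. In its proof the vectors $a_k$ are now horizontal, and the directions $\nu_k$ have positive time component.

For such $a$ and $\nu$, let $\Pi$ be the projection along $\nu$ onto the horizontal hyperplane. In Lemma \ref{lem:field} replace $\Omega$ by
\[
\Omega=\frac{a\otimes\Pi n-\Pi n\otimes a}{d-1}.
\]
We have $\nabla(\Pi n)=\Pi P=\Pi$, $\operatorname{tr}\Pi=d$ and $\Pi a=a$. Hence $\dv\Omega=a$. All rows and columns of $\Omega$ are horizontal, so $W=\dv(\theta\Omega)$ is horizontal and divergence-free in space. The bounds \eqref{eq:W0} and \eqref{eq:W1} hold with constants that also depend on $\nu$.

A time slice meets a bounded number of tubes. On the section of each tube, $\ell$ is comparable to the distance from a point of $\R^d$. So \eqref{eq:log} becomes
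\[
\sup_t\int_{\T^d}|\nabla W_k(t,x)|^d\,dx\le C\big(R^d+|\log r|^{1-d}\big),
\]
which tends to zero since $d\geq 2$. The rest of the proof of Lemma \ref{lem:step1} is unchanged, and the claim follows.

Now run the iteration of Section \ref{sec:proof} with horizontal vectors $e^n$. It produces $v\in\mathcal Y$ with $\|v-v_0\|_{\mathcal Y}\le3\delta$, and densities satisfying \eqref{eq:tasks} for $u=(1,v)$. We check the hypothesis of Lemma \ref{lem:cubes}.

For horizontal $e$ it follows by taking differences, as before. For the time direction, use the indices $n,m$ of $(Q,e)$ and $(Q,-e)$ with $e$ horizontal. The density $(\sigma_n+\sigma_m)/2$ gives the flux $\one_Q(1,v_0)$ up to an arbitrarily small error. Approximate $\one_Q(0,v_0)$ in $L^1$ by a combination of horizontal fluxes $\one_{Q'}e$. The horizontal case then produces it from a density of small support and of norm at most $C\|v_0\|_\infty|Q|/\delta$. Subtracting the two densities gives the fluxes $\pm\one_Q(1,0)$.

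Thus $u$ is flexible, and Theorem \ref{thm:time} is proved. \qed

\end{document}
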